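\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}[1/p]}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
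\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pg}{\mathrm{P}}
\newcommand{\Gf}{\mathsf{G}}

\title[Blocks of $p$-adic classical groups without types]{The
$\overline{\mathbb Z}[1/p]$-blocks of $p$-adic classical groups and their
inner forms, without types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of a $p$-adic general linear group or, for odd $p$,
of a $p$-adic classical group. Helm, Kurinczuk, Skodlerack and Stevens proved
that endo-parameters split the category of smooth representations of $G$ over
any $\ZZ[1/p,\mu_{p^\infty}]$-algebra, that the factors have explicit
progenerators and are respected by parabolic induction and restriction, and
that over $\Zb$ they are blocks. We give a shorter proof, which needs no types,
covers or generic irreducibility, and no classification of blocks of finite
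reductive groups. Indecomposability comes from a $p$-adic version of Osima's
theorem on the support of idempotents, a leading term argument in the
building, and the Steinberg character.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The blocks of the category $\Rep_R(G)$ of smooth representations of a reductive
$p$-adic group $G$ over a ring $R$ were found by Bernstein \cite{Ber} for
$R=\CC$. Over $\Zb$, congruences modulo all primes $\ell\ne p$ are available at
once, and the blocks are much larger. The category splits by depth
\cite{Vig,Dat09}, and Dat and Lanard \cite{DL} showed that the depth zero factor
is often a single block. In positive depth the blocks have been determined by
Dat and Fintzen \cite{DF} in the tame setting, and by Helm, Kurinczuk,
Skodlerack and Stevens \cite{HKSS} for inner forms of general linear and
classical groups, with no tameness hypothesis.

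\subsection{}
We give a new proof of the main theorem of \cite{HKSS}. Put
$R_0=\ZZ[1/p,\mu_{p^\infty}]$. The terms in the statement are recalled in
Section~\ref{secEP}.

\begin{theorem}[Theorems \ref{split} and \ref{blocks}]\label{main}
Let $G$ be an inner form of a general linear group or, if $p\neq2$, of a
symplectic, special orthogonal or unitary group, over a non-archimedean local
field of residue characteristic $p$. Let $R$ be a commutative $R_0$-algebra.
For an endo-parameter $\ft$ for $G$, let $\Rep_R(\ft)$ consist of the smooth
$R$-representations whose irreducible subquotients all have endo-parameter
$\ft$. Then
\[\Rep_R(G)=\prod_{\ft}\Rep_R(\ft),\]
and the following hold.
\begin{enumerate}
\item\label{maini} If $R\subseteq\Zb$, every factor is a block.
\item\label{mainii} The representation $\Pg(\ft)\otimes R$ of
Definition~\ref{progen} is finitely generated and projective, and generates
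$\Rep_R(\ft)$.
\item\label{mainiii} Parabolic induction and restriction respect the
decompositions for $G$ and its Levi subgroups.
\end{enumerate}
\end{theorem}

In \cite{HKSS}, part \ref{maini} is obtained from beta extensions, types for all
Bernstein components \cite{MiSt,SS,SY}, generic irreducibility \cite{DHKM}, and
the theorem of Dat and Lanard that a finite reductive group has only one
$\Zb$-block. That theorem is proved in \cite{DL} case by case, using
Deligne--Lusztig theory. Parts \ref{mainii} and \ref{mainiii} use covers, and
the exhaustion and finiteness theorems of the companion paper \cite{HKSS2}.

We use none of these results. We start from the properties of semisimple
characters listed in Section~\ref{secEP}, the Bernstein decomposition over
$\CC$, and textbook facts on buildings and finite groups. The method of
\cite{HKSS} also describes the blocks over other integral domains, in terms of
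a graph; we do not consider that result.

\subsection{}
The idea for \ref{maini} can be seen in a finite reductive group $\Gf$ of
characteristic $p$. Let $e$ be a central idempotent of $\Zb[\Gf]$. By Osima's
theorem \cite{Osi}, applied to every $\ell\ne p$, it is supported on unipotent
elements. The Steinberg character vanishes on the non-trivial ones, so $e$ acts
on the Steinberg representation by the scalar $e(1)$. Hence $e(1)\in\{0,1\}$.
But $e(1)=\sum\chi(1)^2/|\Gf|$, summed over the irreducible characters
belonging to $e$, so $e\in\{0,1\}$. This is the theorem of Dat and Lanard.

We run this argument on $G$ itself. A semisimple character $\theta$ is attached
to a point $x$ in the building of a centralizer $G_\beta$, and determines an
idempotent $\epsilon$ of the Hecke algebra. For a central idempotent $z$ over
$\Zb$ we prove that $z\epsilon\in\{0,\epsilon\}$, in three steps.
\begin{enumerate}[(a)]
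\item Osima's theorem holds for $z\epsilon$ (Proposition~\ref{osima}).
\item If $x$ is in general position, a point of the support of $z\epsilon$
which moves $x$ as far as possible is detected by a constant term. This forces
the support to fix $x$, and then (a) finishes the proof
(Proposition~\ref{generic}).
\item The Steinberg character and (a) carry the conclusion from points in
general position to all points (Proposition~\ref{allpoints}).
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{secPrelim} fixes notation, and Section~\ref{secEP} states what we
assume about semisimple characters. Section~\ref{secHeis} compares the
semisimple characters contained in a given representation. The decomposition
and parts \ref{mainii} and \ref{mainiii} follow in Section~\ref{secSplit}. Part
\ref{maini} is proved in Section~\ref{secBlocks}.

\subsection{Origins of the ideas}
The formal splitting argument is the one used for depth in \cite{Dat09} and
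for endo-parameters in \cite{HKSS}. Moving a semisimple character along a
segment is a technique of Stevens \cite{St08}, used in \cite{HKSS2} for the
same purpose as here. Lemma~\ref{jacquet} is Jacquet's argument, and
Proposition~\ref{survive} is a weak form of a criterion of Bushnell and Kutzko
\cite[\S7]{BK98}. Proposition~\ref{osima} adapts Passman's proof of Osima's
theorem \cite{Pas}, together with the counting of cyclic permutations familiar
from traces of idempotents in group rings \cite{Cli}. Step (b) is a relative of
Dat's theorem that central idempotents are supported on compact elements
\cite{Dat03} (see also \cite{BKB}), and uses unramified twists in the same
spirit. In Lemma~\ref{extend}, the multiplicity one argument is that of
\cite[Lemma~1.5]{Cri}, and the passage through a Sylow subgroup is that of
\cite[5.2.4]{BK93}.

\section{Preliminaries}\label{secPrelim}

\subsection{Forms of classical groups}
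Let $F$ be a non-archimedean local field of residue characteristic $p$, with
uniformizer $\varpi$, let $D$ be a central division $F$-algebra of finite
degree, and let $V$ be a finite-dimensional right $D$-vector space. We consider
two cases. In the first, $G=\GL_D(V)$, and the word \emph{self-dual} is to be
ignored. In the second, $p\ne2$ and $G$ is the group of points of the identity
component of the isometry group of a non-degenerate $\pm$-hermitian form on
$V$. The group $G$ is defined over the fixed field $F_\circ$ of the involution
on $F$, with $F_\circ=F$ in the first case.

A Levi subgroup $M$ of $G$ is a product of groups of the same kind; a factor
$\mathrm{SO}(1,1)$ is regarded as $\GL_1$. For a parabolic subgroup $P=MN$ we
write $\bar P=M\bar N$ for its opposite, $i_P^G$ and $r_P^G$ for non-normalized
parabolic induction and restriction, and $M^\circ$ for the subgroup of $M$
generated by its compact subgroups. For subgroups $K,Y$ of $G$ we put
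$K_Y=K\cap Y$.

\subsection{Smooth representations and idempotents}
We regard $R_0$ as a subring of $\CC$. Throughout, $R$ is a commutative
$R_0$-algebra and $k$ is an $R_0$-algebra which is an algebraically closed
field. All representations are smooth. Those of a pro-$p$ group over $k$ are
semisimple, and correspond to those over $\CC$ compatibly with induction and
restriction.

Fix a Haar measure on $G$ for which open pro-$p$ subgroups have volume in
$p^\ZZ$. Let $\Hh_R(G)$ be the convolution algebra of locally constant,
compactly supported functions $G\to R$, and let $\delta_g$ be the Dirac measure
at $g$. A character $\theta$ of a closed pro-$p$ subgroup $H$ defines an
idempotent measure $e_\theta$ over $R_0$, which projects any representation
onto its $\theta$-isotypic part. We write $e_H$ when $\theta$ is trivial. A
representation $\pi$ \emph{contains} $\theta$ if $e_\theta\pi\ne0$. The functor
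$\pi\mapsto e_\theta\pi$ is exact. Characters $\theta,\theta'$ of open pro-$p$
subgroups intertwine if and only if $e_\theta\delta_ge_{\theta'}\ne0$ in
$\Hh_{R_0}(G)$ for some $g\in G$.

\begin{lemma}\label{field}
Let $\pi$ be an $R$-representation containing a character $\theta$ of an open
pro-$p$ subgroup. For some $k$, there is a $k$-representation $\pi'$ which
contains $\theta$, and which contains no character of an open pro-$p$ subgroup
that is not contained in $\pi$.
\end{lemma}

\begin{proof}
Let $\pi_0$ be an irreducible quotient of the subrepresentation generated by a
non-zero vector of $e_\theta\pi$. Each element of $R$ acts on $\pi_0$ either as
zero or invertibly, so $\pi_0$ is a vector space over a residue field of $R$.
Extend scalars to an algebraic closure of this field.
\end{proof}

\begin{lemma}\label{prop}
Let $\theta,\theta'$ be characters of open subgroups of an open pro-$p$
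subgroup $K$ of $G$, which agree where both are defined. Suppose that only one
irreducible complex representation $\rho$ of $K$ contains $\theta$. Then $\rho$
contains $\theta'$, and every $R$-representation of $G$ containing $\theta$
contains $\theta'$.
\end{lemma}

\begin{proof}
By Mackey's formula, the representations of $K$ induced from $\theta$ and
$\theta'$ have a common constituent, which must be $\rho$. This gives the last
assertion over $k$, and hence over $R$ by Lemma~\ref{field}.
\end{proof}

A character $\theta$ of an open pro-$p$ subgroup $H$ is \emph{decomposed} with
respect to $P=MN$ if $H=H_NH_MH_{\bar N}$ and $\theta$ is trivial on $H_N$ and
$H_{\bar N}$. Writing $\theta_M$ for its restriction to $H_M$, we then have
$e_\theta=e_{H_N}e_{\theta_M}e_{H_{\bar N}}$.

\begin{lemma}\label{jacquet}
Let $\theta$ be decomposed with respect to $P$, and let $\pi$ be an
$R$-representation of $G$. If $r_P^G\pi$ contains $\theta_M$, then $\pi$
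contains $\theta$.
\end{lemma}

\begin{proof}
Choose $v\in e_{\theta_M}\pi$ with non-zero image $\bar v$ in $r_P^G\pi$.
Choose $a$ in the centre of $M$ such that $a^{-1}H_{\bar N}a$ fixes $v$. Then
$e_\theta av=e_{H_N}av$, and this has image $a\bar v\ne0$.
\end{proof}

\subsection{The building}\label{secbuilding}
We identify the extended building $\Bb$ of $G$ with the set of self-dual
$\mathfrak o_D$-lattice functions in $V$ \cite{BL,BS}, and give it a
$G$-invariant CAT(0) metric $d$. A point is \emph{rational} if its jumps are
rational. A point $x$ determines a hereditary order $\fa_x$, and groups
\[K_x=G\cap\fa_x^\times,\qquad K^1_x=G\cap(1+\operatorname{rad}\fa_x).\]
The first is the stabilizer of $x$, and the second is an open normal pro-$p$
subgroup of it. We use two standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The orders $\fa_x$ form finitely many $G$-conjugacy classes. If
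$y$ is close to $x$, then $K^1_x\subseteq K^1_y\subseteq K_x$. On a segment
with rational endpoints, $\fa_x$ is locally constant away from finitely many
rational points.
\item\label{B2} An $F_\circ$-rational cocharacter $\lambda$ of $G$ defines a
parabolic subgroup $P=MN$, with $M$ the centralizer of $\lambda$. We say that
$\lambda$ \emph{splits} $x$ if its weight spaces in $V$ do. In that case
$K=K^1_x$ satisfies $K=K_NK_MK_{\bar N}$, and there is a line
$s\mapsto x+s\lambda$ of points split by $\lambda$. We orient it so that each
element of $N$ fixes $x+s\lambda$ for large $s$. For $y=x+s\lambda$ with $s>0$,
\[K^1_y\cap\bar P\subseteq K^1_x,\qquad K_x\cap N\subseteq K^1_y.\]
\end{enumerate}

\begin{lemma}\label{horo}
Let $\lambda$ be a non-trivial cocharacter splitting $x$, and let
$y=x+s\lambda$ with $s>0$.
\begin{enumerate}
\item\label{horoi} If $n\in N$ and $d(x,ny)\leqslant d(x,y)$, then $ny=y$.
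\item\label{horoii} The point $y$ does not lie in $M^\circ Nx$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{horoi}, take $w=x+s'\lambda$ fixed by $n$, with $s'>s$. Then
$d(ny,w)=d(y,w)$, so $d(x,ny)+d(ny,w)\leqslant d(x,w)$. Thus $ny$ lies on the
geodesic $[x,w]$, at the same distance from $w$ as $y$.

For \ref{horoii}, note that $P$ fixes the point at infinity of the ray from $x$
through $y$, so it changes the Busemann function of this ray by additive
constants. These vanish on compact subgroups of $P$, which have fixed points,
and hence on $M^\circ N$. But the Busemann function separates $x$ and $y$.
\end{proof}

\section{Endo-parameters}\label{secEP}

\subsection{Semisimple characters}
Let $\beta\in\operatorname{Lie}(G)$ be the element of a self-dual semisimple
stratum $[\Lambda,n,0,\beta]$; we allow $\beta=0$. Then $E=F[\beta]$ is a
product of fields, and the centralizer $G_\beta$ is a product of forms of
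general linear and classical groups. Its extended building is identified,
affinely and equivariantly, with the set $\Bb_\beta\subseteq\Bb$ of
$\mathfrak o_E$-lattice functions \cite{BL,BS,Sko13}. Any two rational points of
$\Bb_\beta$ lie in a common apartment. They are therefore of the form $x$ and
$x+s\lambda$, where $s>0$ and $\lambda$ is a cocharacter of $G_\beta$ splitting
$x$.

Write $Q_x$ for the parahoric subgroup of $G_\beta$ at $x\in\Bb_\beta$. Its
pro-$p$ radical is $Q^1_x=K^1_x\cap G_\beta$. Its index in $K_x\cap G_\beta$ is
$1$ in the general linear case and a power of $2$ otherwise, so it is prime to
$p$.

Each rational $x\in\Bb_\beta$ gives a semisimple stratum with element $\beta$.
Attached to it are open subgroups $H^1\subseteq J^1$ of $K^1_x$ containing
$Q^1_x$, and a finite set $\Cc(\beta,x)$ of \emph{semisimple characters} of
$H^1$. The construction commutes with conjugation by $G$. The following
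properties hold for $\theta\in\Cc(\beta,x)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The intertwining of $\theta$ in $G$ is $J^1G_\beta J^1$
\cite[Proposition~3.27]{St05}, \cite[\S2]{MiSt},
\cite[Proposition~5.15]{Sko22}, \cite[Theorem~6.12]{Sko20}.
\item\label{S2} The group $J^1$ normalizes $\theta$ and has exactly one
irreducible complex representation $\eta$ containing $\theta$, the
\emph{Heisenberg representation}. It is induced from an extension $\theta_+$ of
$\theta$ to a subgroup $J^1_+$ \cite[Proposition~3.5]{St08}, \cite[\S2]{MiSt},
\cite{Sec}, \cite[Proposition~4.3]{Sko23}.\footnote{For non-simple characters
of $\GL_m(D)$ this is recorded in \cite[Appendix~B]{HKSS2}. It is needed to
state Theorem~\ref{main}\ref{mainii}, and it is the only fact we take from that
paper.}
\item\label{S3} For every rational $y\in\Bb_\beta$, some
$\theta'\in\Cc(\beta,y)$, the \emph{transfer} of $\theta$, agrees with $\theta$
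where both are defined \cite[Proposition~3.2]{St08}, \cite[Lemma~9.3]{KSS},
\cite[\S6.2]{Sko22}, \cite[\S6]{Sko20}.
\item\label{S4} If a cocharacter of $G_\beta$ splits $x$, then $\theta$ is
decomposed with respect to its parabolic subgroup \cite[\S5]{St08},
\cite[\S8]{Sko23}.
\end{enumerate}
The reason for \ref{S4} is the same in all cases. We have
$H^1=G\cap(1+\mathfrak H^1)$, for a multiplicatively closed lattice
$\mathfrak H^1\subseteq\operatorname{rad}\fa_x$ which is stable under
multiplication on either side by the projections onto the weight spaces. This
gives the Iwahori decomposition. Some values of the cocharacter contract
$H^1_N$, and others contract $H^1_{\bar N}$. They all intertwine $\theta$, so
$\theta$ is trivial on both groups.

\subsection{Endo-parameters and Levi subgroups}
A semisimple character for a Levi subgroup is a tensor product of semisimple
characters for its factors. We need three further results.
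\begin{enumerate}[label=(S\arabic*),start=5]
\item\label{S5} Intertwining is an equivalence relation on the semisimple
characters for $G$, and it preserves their depth \cite{KSS},
\cite[Theorem~7.2]{Sko22}, \cite{Sko20}. The classes are the
\emph{endo-parameters}. If $\theta\in\Cc(\beta,x)$ and the integer $n$ exceeds
its depth, then $G\cap(1+\varpi^n\fa_x)\subseteq\ker\theta$.
\item\label{S6} Every semisimple character for a Levi subgroup $M$ is of the
form $\theta_M$, for a semisimple character $\theta$ for $G$ which is decomposed
with respect to every $P=MN$ \cite[Proposition~5.1]{MiSt},
\cite[Theorems~6.6 and~6.10]{Sko20}.
\item\label{S7} Every irreducible cuspidal $k$-representation of $G$ contains a
semisimple character \cite{MS,KS,Sko23}.
\end{enumerate}
An irreducible $R$-representation \emph{has endo-parameter} $\ft$ if it contains
some $\theta\in\ft$. An endo-parameter $\ft_M$ for $M$ is a tuple of
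endo-parameters for its factors. If $\theta_M\in\ft_M$, then $i_M^G(\ft_M)$ is
defined to be the class of a character $\theta$ as in \ref{S6}. No choice
affects it: by the Iwahori decompositions, an element of $M$ which intertwines
$\theta_M$ with $\theta'_M$ intertwines $\theta$ with $\theta'$.

\subsection{The progenerator}
A character in $\Cc(\beta,x)$ is \emph{$m$-semisimple} if $x$ is a vertex of
$\Bb_\beta$, that is, if $Q_x$ is a maximal parahoric subgroup. Let $M_c(\beta)$
be the smallest Levi subgroup containing $G_\beta$. It is determined by the
splitting of $V$ given by the idempotents of $E$, except that a hyperbolic plane
on which $G_\beta$ acts as $\mathrm{SO}(1,1)$ is split off as well. Every
parabolic subgroup with Levi factor $M_c(\beta)$ comes from a cocharacter of the
centre of $G_\beta$, and such a cocharacter splits every point of $\Bb_\beta$.

In \cite{HKSS}, two intertwining semisimple characters are called
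\emph{c-$G$-conjugate} if they can be written as $\theta\in\Cc(\beta,x)$ and
$\theta'\in\Cc(\beta',x')$ in such a way that some $g\in G$ carries the
splitting of $\beta$ to that of $\beta'$, according to their canonical matching,
and
\begin{equation}\label{cconj}
gM_c(\beta)g^{-1}=M_c(\beta'),\qquad
{}^g(\theta_{M_c(\beta)})=\theta'_{M_c(\beta')}.
\end{equation}
We use only \eqref{cconj}, and the fact that conjugate characters are
c-$G$-conjugate, which one sees by conjugating the stratum.

\begin{definition}\label{progen}
Let $\Xi$ be a set of representatives for the c-$G$-conjugacy classes of
$m$-semisimple characters in $\ft$. For $\theta\in\Xi$, realize $\eta$ over
$R_0$ as $\ind_{J^1_+}^{J^1}\theta_+$, and put
\[\Pg(\ft)=\bigoplus_{\theta\in\Xi}\ind_{J^1}^G\eta
=\bigoplus_{\theta\in\Xi}\ind_{J^1_+}^G\theta_+.\]
\end{definition}

\begin{lemma}\label{finite}
The characters in $\ft$ form finitely many $G$-conjugacy classes. In
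particular, $\Xi$ is finite.
\end{lemma}

\begin{proof}
Let $n$ exceed the depth of $\ft$. After conjugation, $\fa_x$ is one of finitely
many orders, by \ref{B1}. By \ref{S5}, $\theta$ is then a character of a
subgroup of the finite group $K^1_x/(G\cap(1+\varpi^n\fa_x))$.
\end{proof}

\begin{remark}
Here, as in the definition of c-$G$-conjugacy, a character means a pair
$(H^1,\theta)$. If the stratum is kept as part of the data, there can be
infinitely many conjugacy classes, already for $\GL_2(F)$. The statement in
\cite[\S3.2]{HKSS} that there are in general infinitely many classes must be
read in that sense.
\end{remark}

\section{Heisenberg representations}\label{secHeis}

\subsection{Induction to $K^1_x$}
Let $\theta\in\Cc(\beta,x)$.

\begin{lemma}\label{unique}
Let $K$ be an open pro-$p$ subgroup of $G$ with
$K\cap G_\beta\subseteq J^1\subseteq K$. Then $\ind_{J^1}^K\eta$ is the only
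irreducible complex representation of $K$ containing $\theta$.
\end{lemma}

\begin{proof}
By \ref{S1}, the intertwining of $\eta$ in $K$ is $J^1$, so the induced
representation is irreducible. Uniqueness follows from \ref{S2}.
\end{proof}

We apply this to $K=K^1_x$. Write $\rho$ for the resulting representation, and
$\epsilon\in\Hh_{R_0}(K)$ for its central idempotent. Then
$\epsilon e_\theta=e_\theta$, and over $\CC$ or $k$ the algebra $\epsilon\Hh(K)$
is simple. By \ref{S1}, the group $K_x\cap G_\beta$ normalizes $\rho$, and
\begin{equation}\label{intertw}
\epsilon\delta_g\epsilon=0\quad\text{unless }g\in KG_\beta K.
\end{equation}
For a character called $\theta'$, we write $K'$, $\rho'$, $\epsilon'$ for the
same objects.

\begin{lemma}\label{fixed}
Let $P=MN$ come from a cocharacter of $G_\beta$ which splits $x$. Over $\CC$ or
$k$, the operator $e_{\theta_M}e_{K_N}e_{K_{\bar N}}$ is non-zero on $\rho$.
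\end{lemma}

\begin{proof}
By \ref{S4}, this measure equals $e_{K_N}e_\theta e_{K_{\bar N}}$, so it lies in
$\epsilon\Hh(K)$. It also equals $e_{K_N}e_{\theta_M}e_{K_{\bar N}}$, which is
non-zero because multiplication $K_N\times K_M\times K_{\bar N}\to K$ is
bijective.
\end{proof}

\subsection{Moving to a vertex}

\begin{proposition}\label{vertex}
An $R$-representation which contains $\theta$ contains an $m$-semisimple
character with the same endo-parameter.
\end{proposition}

\begin{proof}
Let $y$ be a rational vertex in the closure of the facet of $x$ in $\Bb_\beta$.
By \ref{B1}, there are successive rational points $x=x_0,\dots,x_n=y$ on $[x,y]$
such that, for each $i$, one of $K^1_{x_i}$ and $K^1_{x_{i+1}}$ contains the
other. Call the larger group $K_i$. Since $Q^1_{x_{i+1}}\subseteq Q^1_{x_i}$, we
have $K_i\cap G_\beta=Q^1_{x_i}$.

Put $\theta_0=\theta$, and let $\theta_{i+1}$ be the transfer of $\theta_i$ to
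$x_{i+1}$. By Lemmas~\ref{unique} and~\ref{prop}, applied to $K_i$, a
representation containing $\theta_i$ contains $\theta_{i+1}$. Consecutive
characters intertwine, and $\theta_n$ is $m$-semisimple.
\end{proof}

\subsection{Parabolic restriction}

\begin{proposition}\label{survive}
Let $P=MN$ be a parabolic subgroup with $M=M_c(\beta)$. If a $k$-representation
$\pi$ contains $\theta$, then $r_P^G\pi$ contains $\theta_M$.
\end{proposition}

\begin{proof}
The representation $\pi$ contains $\rho$. By Lemma~\ref{fixed}, it has a vector
$v\ne0$ fixed by $\epsilon$, $e_{K_N}$ and $e_{\theta_M}$. Now
$KG_\beta K\subseteq KMK\subseteq K_N\bar PK_N$, and the last set meets $N$ in
$K_N$. So \eqref{intertw} gives $\epsilon nv=0$ for $n\in N\setminus K_N$. For
every compact open subgroup $N'\supseteq K_N$ of $N$, we deduce that
\[\epsilon e_{N'}v=[N':K_N]^{-1}v\ne0.\]
Thus no $e_{N'}$ kills $v$, so the image of $v$ in $r_P^G\pi$ is non-zero.
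\end{proof}

\begin{corollary}\label{sameclass}
Two c-$G$-conjugate semisimple characters are contained in the same
$R$-representations.
\end{corollary}

\begin{proof}
By Lemma~\ref{field} and \eqref{cconj}, we may assume that $R=k$, that
$M_c(\beta)=M_c(\beta')=M$, and that $\theta_M=\theta'_M$. If $\pi$ contains
$\theta$, then $r_P^G\pi$ contains $\theta'_M$ by Proposition~\ref{survive}. By
\ref{S4} and Lemma~\ref{jacquet}, $\pi$ contains $\theta'$.
\end{proof}

\section{Endo-splitting}\label{secSplit}

\begin{proposition}\label{exhaust}
Every non-zero $R$-representation of $G$, or of a Levi subgroup of $G$, contains
a semisimple character.
\end{proposition}

\begin{proof}
Let $\pi\ne0$ be a representation of $G$. It contains the trivial character of
some open pro-$p$ subgroup, so by Lemma~\ref{field} we may assume $R=k$. Choose
$P=MN$ minimal with $\sigma=r_P^G\pi\ne0$, and write
$M=M_0\times\dots\times M_s$. The restriction of $\sigma$ to $M_0$ is cuspidal.
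By \ref{S7}, applied to an irreducible subquotient, it contains a semisimple
character $\theta_0$. Then $e_{\theta_0}\sigma$ is a non-zero cuspidal
representation of $M_1\times\dots\times M_s$. Continuing in this way, we find a
semisimple character for $M$ in $\sigma$. By \ref{S6} and Lemma~\ref{jacquet},
$\pi$ contains a semisimple character for $G$.

For a Levi subgroup, apply this result to one factor at a time in the same way.
\end{proof}

\begin{theorem}\label{split}
Let $P=MN$ be a parabolic subgroup of $G$, possibly $G$ itself, and let $\ft$ be
an endo-parameter for $G$.
\begin{enumerate}
\item\label{spliti} We have $\Rep_R(M)=\prod_{\ft_M}\Rep_R(\ft_M)$.
\item\label{splitii} The representation $\Pg(\ft)\otimes R$ is a finitely
generated projective generator of $\Rep_R(\ft)$.
\item\label{splitiii} The functor $r_P^G$ maps $\Rep_R(\ft)$ into the product of
the $\Rep_R(\ft_M)$ with $i_M^G(\ft_M)=\ft$. The functor $i_P^G$ maps
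$\Rep_R(\ft_M)$ into $\Rep_R(i_M^G(\ft_M))$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{spliti} Let $\pi$ be a representation of $M$. For an endo-parameter
$\mathfrak u$ for $M$, let $\pi_{\mathfrak u}$ be the subrepresentation
generated by the $e_\theta\pi$ with $\theta\in\mathfrak u$. A semisimple
character $\theta'\notin\mathfrak u$ intertwines no $\theta\in\mathfrak u$, so
$e_{\theta'}\pi_{\mathfrak u}=0$. Hence neither
\[\pi\Big/\sum_{\mathfrak u}\pi_{\mathfrak u}\qquad\text{nor}\qquad
\pi_{\mathfrak u}\cap\sum_{\mathfrak u'\ne\mathfrak u}\pi_{\mathfrak u'}\]
contains a semisimple character, and both vanish by Proposition~\ref{exhaust}.
So $\pi=\bigoplus\pi_{\mathfrak u}$, and morphisms respect this decomposition.
By Proposition~\ref{exhaust} again, every irreducible subquotient of
$\pi_{\mathfrak u}$ has endo-parameter $\mathfrak u$ and no other. Therefore
$\pi=\pi_{\mathfrak u}$ if and only if $\pi\in\Rep_R(\mathfrak u)$.

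\ref{splitii} The representation $\Pg(\ft)\otimes R$ is finitely generated by
Lemma~\ref{finite}. It is generated by $\theta$-isotypic vectors with
$\theta\in\ft$, so it lies in $\Rep_R(\ft)$. It is projective because it
represents the exact functor $\pi\mapsto\bigoplus_{\theta\in\Xi}e_{\theta_+}\pi$.
It remains to see that this functor kills no non-zero $\pi\in\Rep_R(\ft)$. Such
a $\pi$ contains a character in $\ft$. It therefore contains an $m$-semisimple
one by Proposition~\ref{vertex}, and then some $\theta\in\Xi$ by
Corollary~\ref{sameclass}. By \ref{S2} and Lemma~\ref{prop} with $K=J^1$, it
contains $\theta_+$.

\ref{splitiii} Let $\pi\in\Rep_R(\ft)$, and suppose that $r_P^G\pi$ contains a
character in $\ft_M$. By \ref{S6} and Lemma~\ref{jacquet}, $\pi$ contains a
character in $i_M^G(\ft_M)$, so $i_M^G(\ft_M)=\ft$. This is the first
assertion. Now let $\sigma\in\Rep_R(\ft_M)$ and $\ft\ne i_M^G(\ft_M)$, and put
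$\pi=(i_P^G\sigma)_\ft$. By the first assertion,
$\Hom_G(\pi,i_P^G\sigma)=\Hom_M(r_P^G\pi,\sigma)=0$. Hence $\pi=0$.
\end{proof}

\section{The block decomposition}\label{secBlocks}

In this section $R\subseteq\Zb$. We embed $R$ in $\CC$ over $R_0$, and write
$\Hh=\Hh_\CC$. Let $z$ be an idempotent in the centre of $\Rep_R(G)$. It acts on
$\Hh_R(G)$ as a bimodule endomorphism, and so extends to an idempotent in the
centre of $\Rep_\CC(G)$. Representations are complex until
Theorem~\ref{blocks}.

For $\theta\in\Cc(\beta,x)$, we keep the notation $K$, $\rho$, $\epsilon$ of
Section~\ref{secHeis}, and put $L=(K_x\cap G_\beta)K$. The function $z\epsilon$
takes values in $R$ and is a central idempotent of $\epsilon\Hh(G)\epsilon$. It
is invariant under conjugation by $L$ and, by \eqref{intertw}, supported in
$KG_\beta K$. Our aim is to show that it is $0$ or $\epsilon$.

\subsection{Osima's theorem}

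\begin{proposition}\label{osima}
Let $f\in\Hh_R(G)$ be an idempotent. Let $g\in G$ generate a subgroup with
compact closure $C$, and suppose that $f$ is invariant under conjugation by $g$.
If $C$ is not a pro-$p$ group, then $f(g)=0$.
\end{proposition}

\begin{proof}
The group $C$ is abelian, has an open pro-$p$ subgroup, and fixes $f$ under
conjugation. For some prime $\ell\ne p$ we can write $g=us$ in $C$, where
$u\ne1$ has finite $\ell$-power order and $s$ lies in a subgroup of pro-order
prime to $\ell$. Put $\phi=f\delta_{s^{-1}}$. Then $\phi(u)=f(g)$, and $\phi$ is
invariant under conjugation by $u$.

Choose $m$ prime to $\ell$ such that $f$ is right invariant under $s^m$. There
are arbitrarily large powers $n$ of $\ell$ with $n\equiv1\pmod m$, and for these
the convolution power $\phi^n=f\delta_{s^{-n}}$ equals $\phi$. Thus
\[f(g)=\int_Y\phi(g_1)\cdots\phi(g_n),\qquad
Y=\{(g_1,\dots,g_n)\in G^n: g_1\cdots g_n=u\},\]
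where $Y$ carries the Haar measure of $G^{n-1}$ through its first $n-1$
coordinates. Since $G$ is unimodular, the last $n-1$ coordinates give the same
measure. So the homeomorphism
\[T(g_1,\dots,g_n)=(g_2,\dots,g_n,u^{-1}g_1u)\]
of $Y$ preserves both the measure and the integrand. As $T^n$ is conjugation by
$u^{-1}$, the order of $T$ is a power of $\ell$.

An element of $G$ of $\ell$-power order fixes a point $w\in\Bb$, and the group
it generates embeds in $K_w/K^1_w$. By \ref{B1}, its order is at most some
$\ell^c$ independent of the element. Take $n\geqslant\ell^c$, and put
$q=n/\ell^c$. We claim that $q$ divides the size $j$ of every $T$-orbit. If not,
then $j$ divides $q$, and a point of the orbit satisfies $g_{i+j}=g_i$ for
$i\leqslant n-j$. So $(g_1\cdots g_j)^{n/j}=u\neq1$, and $g_1\cdots g_j$ has
$\ell$-power order greater than $n/j\geqslant\ell^c$. This is impossible.

Let $Y_0$ be the compact open support of the integrand. By the claim, $T$
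induces a free action of $\ZZ/q\ZZ$ on the profinite set
$Y_0/\langle T^q\rangle$. Such an action has an open and closed fundamental
domain. Hence $Y_0=\bigsqcup_{i=0}^{q-1}T^iY_1$ with $Y_1$ compact open, and
$f(g)\in qR$. As $q$ can be an arbitrarily large power of $\ell$, and
$\bigcap_a\ell^a\,\Zb=0$, we get $f(g)=0$.
\end{proof}

\begin{corollary}\label{unip}
If $g\in L$ and $(z\epsilon)(g)\ne0$, then the image of $g$ in $L/K$ has
$p$-power order.\qed
\end{corollary}

\subsection{Points in general position}
Call $x\in\Bb_\beta$ \emph{generic} if $K^1_y=K^1_x$ for all $y\in\Bb_\beta$
close to $x$. The generic points form an open $G_\beta$-stable subset. It is
dense: in a small open set, \ref{B1} allows us to choose $y$ with $K^1_y$
maximal, and this $y$ is generic. In particular, rational generic points are
dense. A generic point $x$ has two useful properties.
\begin{enumerate}[label=(G\arabic*)]
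\item\label{G1} It lies in a chamber of $\Bb_\beta$, because $Q^1_y$ is constant
near $x$. So $Q_x/Q^1_x$ is a finite torus, and $L/K$ has order prime to $p$.
\item\label{G2} If a cocharacter of $G_\beta$ splits $x$, then
$K_x\cap N=K^1_x\cap N$, by \ref{B2}.
\end{enumerate}

For $P=MN$ and $\psi\in\Hh(G)$, define the constant term
$\psi^N(g)=\int_N\psi(gn)\,dn$.

\begin{lemma}\label{const}
If $\psi^N$ vanishes on $gM^\circ$, then $(z\psi)^N(g)=0$.
\end{lemma}

\begin{proof}
By Bernstein's theorem \cite[2.10]{Ber}, $z$ projects onto a product of
Bernstein components, and $i_P^G$ maps each component of $M$ into a component of
$G$. So there is a central idempotent $z_M$ of $\Rep_\CC(M)$ such that $z$ acts
on every $i_P^G\sigma$ as $i_P^G(z_M)$. The components of $M$ are stable under
unramified twists. Therefore, on the left regular representation
$C_c^\infty(M)$, the operator $z_M$ commutes with multiplication by unramified
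characters. It thus preserves the space of functions supported on any given
coset of $M^\circ$.

The map $\psi\mapsto\psi^N$ is a morphism from $\Hh(G)$ to
$C_c^\infty(G/N)=i_P^GC_c^\infty(M)$, so it commutes with $z$. It follows that
the function $m\mapsto(z\psi)^N(gm)$ is obtained by applying $z_M$ to the
function $m\mapsto\psi^N(gm)$. Hence it vanishes on $M^\circ$.
\end{proof}

\begin{proposition}\label{generic}
If $x$ is generic, then $z\epsilon\in\{0,\epsilon\}$.
\end{proposition}

\begin{proof}
Put $f=z\epsilon$, and suppose $f\ne0$. Let $r$ be the maximum of $d(x,gx)$ on
the support of $f$. Suppose for a contradiction that $r>0$. Choose
$g\in G_\beta$ with $d(x,gx)=r$ such that $f$ is not identically zero on $KgK$.
The point $y=g^{-1}x$ is generic. Write $y=x+s\lambda$ with $s>0$, and let
$P=MN$ be the parabolic subgroup of $\lambda$. Put
$\theta'=\theta^g\in\Cc(\beta,y)$, so that $K'=g^{-1}Kg$ and
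$\epsilon'=\delta_{g^{-1}}\epsilon\delta_g$.

Let $W$ be the span of the functions $b\mapsto f(gba)$ on $K'$, for $a\in K$. It
is non-zero because $gK'K=KgK$, and it lies in $\epsilon'\Hh(K')$ because
$\epsilon f=f$. It is stable under right translation by $K\cap K'$, which
contains $K'_{\bar P}$ by \ref{B2}. Since $K'=K'_{\bar P}K'_N$, we obtain
\[W\,\Hh(K')\,e_{K'_N}=We_{K'_N}.\]
The left side is non-zero, since $\epsilon'\Hh(K')$ is simple and
$\epsilon'e_{K'_N}\ne0$ by Lemma~\ref{fixed}. So there are $a\in K$ and
$b\in K'$ with
\begin{equation}\label{lead}
\int_{K'_N}f(gbna)\,dn\ne0.
\end{equation}

Put $\psi=\epsilon\delta_{a^{-1}}$ and $g_1=gb$. Then $g_1^{-1}x=y$, and
$(z\psi)^N(g_1)=\int_Nf(g_1na)\,dn$. If $f(g_1na)\ne0$, then
\[d(x,n^{-1}y)=d(g_1nax,x)\leqslant r=d(x,y).\]
By Lemma~\ref{horo}\ref{horoi}, $n$ fixes $y$, so $n\in K'_N$ by \ref{G2}. Thus
\eqref{lead} says that $(z\psi)^N(g_1)\ne0$. On the other hand, $\psi$ is
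supported in $K_x$, which does not meet $g_1M^\circ N$ by
Lemma~\ref{horo}\ref{horoii}. So $\psi^N$ vanishes on $g_1M^\circ$. This
contradicts Lemma~\ref{const}.

Hence $r=0$, and $f$ is supported in $K_x\cap KG_\beta K=L$. By \ref{G1} and
Corollary~\ref{unip}, it is supported in $K$. It is therefore a central
idempotent of the simple algebra $\epsilon\Hh(K)$.
\end{proof}

\subsection{Arbitrary points}
Now let $x\in\Bb_\beta$ be any rational point. Choose a rational generic point
$y$ close to $x$, and let $\theta'$ be the transfer of $\theta$ to $y$. Then
$K\subseteq K'\subseteq K_x$, so $K$ is normal in $K'$. Put
\[L^\circ=Q_xK,\qquad S=Q^1_yK.\]
The quotient $\Gf=L^\circ/K=Q_x/Q^1_x$ is a connected reductive group over a
finite field of characteristic $p$. As $y$ lies in a chamber whose closure
contains $x$, the group $S/K$ is a Sylow $p$-subgroup of $\Gf$.

\begin{lemma}\label{extend}
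The representation $\rho$ has an extension $\tilde\rho$ to $S$ with
$\ind_S^{K'}\tilde\rho\simeq\rho'$. It also has an extension $\kappa$ to
$L^\circ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{prop}, $\rho'$ contains $\theta$, and hence $\rho$. By
\eqref{intertw}, the stabilizer of $\rho$ in $K'$ is $S$. By Clifford theory,
the first assertion will follow if $\rho'|_K$ is multiplicity-free, and for this
it suffices to find one constituent of multiplicity one.

Write $y=x+s\lambda$ with $s>0$, and let $P=MN$ be the parabolic subgroup of
$\lambda$. By \ref{B2}, we have $K'_{\bar P}=K_{\bar P}$. By Lemma~\ref{fixed},
$e_{K'_N}$ is a non-zero $K_M$-map from the $K'_{\bar N}$-fixed vectors of
$\rho'$ to its $K'_N$-fixed vectors. So some irreducible representation $\tau$
of $K_M$ occurs in both spaces. From the second occurrence, $\rho'$ embeds in
$\ind_{K'_P}^{K'}\tau$. The restriction of the latter to $K$ is
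$\ind_{K_P}^K\tau$, because $K'=KK'_P$. From the first occurrence, $\rho'|_K$
shares a constituent with $\ind_{K_{\bar P}}^K\tau$. Since $K=K_{\bar P}K_P$,
Mackey's formula gives
\[\Hom_K\bigl(\ind_{K_{\bar P}}^K\tau,\ind_{K_P}^K\tau\bigr)
=\Hom_{K_M}(\tau,\tau)=\CC.\]
The shared constituent therefore has multiplicity one in $\rho'|_K$.

An invariant irreducible representation of a normal subgroup of a finite group
extends to the whole group if, for each prime, it extends to the preimage of a
Sylow subgroup of the quotient \cite[Corollary~11.31]{Isa}. We apply this to
$L^\circ/\ker\rho$. The prime $p$ has just been treated. For the other primes
the extension exists by coprimality \cite[Corollary~8.16]{Isa}.
\end{proof}

\begin{proposition}\label{allpoints}
For every semisimple character, $z\epsilon\in\{0,\epsilon\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{generic}, after replacing $z$ by $1-z$ if necessary, we may
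assume that $z\epsilon'=0$. We show that $f=z\epsilon$ is zero.

Let $\St$ be the Steinberg representation of $\Gf$. It is irreducible of degree
$|S/K|$, and its character vanishes on non-trivial elements of $p$-power order
\cite[Chapter~6]{Car}. In particular, its restriction to $S/K$ is the regular
representation. The representation $\xi=\kappa\otimes\St$ of $L^\circ$ is
irreducible \cite[Corollary~6.17]{Isa}, and $\xi|_S\simeq\ind_K^S\rho$ contains
$\tilde\rho$. So $\ind_{L^\circ}^G\xi$ is a direct summand of
$\ind_S^G\tilde\rho\simeq\ind_{K'}^G\rho'$, which is killed by $z$.

Let $e_\xi\in\Hh(L^\circ)$ be the central idempotent of $\xi$. Then
$fe_\xi=ze_\xi=0$. Evaluating at $1$, we get
\[0=\int_{L^\circ}f(g)\operatorname{tr}\kappa(g)\operatorname{tr}\St(g)\,dg
=\dim(\St)\int_Kf(g)\operatorname{tr}\rho(g)\,dg,\]
where the second equality follows from Corollary~\ref{unip} and the vanishing of
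the Steinberg character. The last integral is a non-zero multiple of
$(f\epsilon)(1)=f(1)$. Hence $f(1)=0$.

Finally, put $\psi^*(g)=\overline{\psi(g^{-1})}$, so that
$(\psi\psi^*)(1)=\int_G|\psi|^2$. Both $f$ and $f^*$ are central idempotents of
$\epsilon\Hh(G)\epsilon$. So $\psi=f-ff^*$ satisfies $\psi\psi^*=0$, whence
$f=ff^*$. Therefore $\int_G|f|^2=f(1)=0$.
\end{proof}

\begin{theorem}\label{blocks}
If $R\subseteq\Zb$, then $\Rep_R(\ft)$ is a block for every endo-parameter
$\ft$.
\end{theorem}

\begin{proof}
The category is non-zero, since it contains $\Pg(\ft)\otimes R$. Let $z$ be an
idempotent in the centre of $\Rep_R(G)$. For $\theta\in\ft$ we have
$ze_\theta=(z\epsilon)e_\theta=c_\theta e_\theta$ with $c_\theta\in\{0,1\}$, by
Proposition~\ref{allpoints}. For $\theta,\theta'\in\ft$, some
$e_\theta\delta_ge_{\theta'}$ is non-zero, and $z$ multiplies it both by
$c_\theta$ and by $c_{\theta'}$. So $c_\theta$ does not depend on
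$\theta\in\ft$. Every $\pi\in\Rep_R(\ft)$ is generated by the $e_\theta\pi$ with
$\theta\in\ft$. Hence $z$ acts on all of $\Rep_R(\ft)$ as $0$, or on all of it
as $1$.
\end{proof}

Theorems~\ref{split} and~\ref{blocks} together give Theorem~\ref{main}.

\end{document}
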